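# Electromagnetic Bundles from the Torsion of Space-Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

Theories that take the electromagnetic potential from a trace of the linear connection describe only the trivial U(1) bundle. We show that a real metric connection determines a U(1) gauge field in such a way that every bundle and every potential occur, on every space-time. A single action reproduces Einstein–Cartan–Maxwell–Dirac theory in all flux sectors. The construction is singular in codimension three, and we prove that no local covariant construction with magnetic flux does better. If non-metricity is admitted, every SU(3)×SU(2)×U(1) gauge field on a non-compact space-time is obtained.

&nbsp;

Two physical roles have been proposed for the torsion $T^\alpha{}_{\mu\beta}=\Gamma^\alpha{}_{\mu\beta}-\Gamma^\alpha{}_{\beta\mu}$ of a linear connection. In Einstein–Cartan theory its axial part responds to the spin of Dirac particles [1]. In a line of unified field theories its trace $T_\mu=T^\alpha{}_{\mu\alpha}$ serves as the electromagnetic potential [2].

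Horie [3,4] objected to the second proposal that a covector is not a U(1) connection. He supplied the missing structure by pulling a complex linear connection back to the product of a Lorentz bundle and a U(1) bundle. With $\hbar=c=1$ and the charge absorbed into $A_\mu$, his result is

$$
\tfrac14\Gamma^a{}_{\mu a}=iA_\mu ,\qquad T_\mu=3iA_\mu , \tag{1}
$$

where the second relation holds in vacuum and in one gauge only. Later work dispensed with complex connections. Popławski [5] used the torsion trace of a real metric connection, and Janssen and Jiménez-Cano [6] used the trace of the non-metricity. Both recovered the Einstein–Cartan–Maxwell–Dirac equations.

In all these theories the potential is a globally defined one-form, so the U(1) bundle is trivial. Horie notes this restriction in his dissertation [4]. It excludes every field with magnetic flux through a closed surface, such as that of a magnetically charged black hole. Other works relating torsion to magnetic charge keep $A_\mu$ as an independent field, add a second potential, or use degenerate tetrads [7].

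Here we remove the restriction. The bundle will come from the tensor part of the torsion, which vanishes in [5]. We first prove that any construction with flux must be singular on a set of codimension at most three (statement A). We then give one that attains this bound and yields all U(1) gauge fields (B), supply its dynamics (C), and extend it to non-abelian fields (D). A space-time is a connected, oriented and time-oriented Lorentzian 4-manifold $(M,g)$ of signature $(+,-,-,-)$. Its Levi-Civita derivative is $\mathring\nabla$, and all fields are smooth.

To see what is possible in principle, let $\phi$ consist of the metric and finitely many real or complex tensor fields with prescribed index symmetries. This covers metric, general and complex linear connections, since a connection is equivalent to its torsion and non-metricity. By a *local rule* we mean the following data:

- a closed, diffeomorphism-invariant set $Z$ of $r$-jets of $\phi$, called the singular set;
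- a U(1) bundle with connection for each $(M,\phi)$ whose jets avoid $Z$, such that the field strength $F(x)$ is a continuous, generally covariant function of the $r$-jet at $x$.

The rule may be non-linear, and the order $r$ is arbitrary. We say that $Z$ has codimension at least $d$ if, in the space of jets at a point, it is a countable union of submanifolds of codimension at least $d$.

**(A)** *If the singular set of a local rule has codimension at least four, then $\oint_\Sigma F=0$ for every closed oriented surface $\Sigma$ and all fields on which the rule is defined.*

Related results on identically closed forms, without singular sets, are due to Gilkey, Wald and Torre [8]. For the proof, let $\Sigma\to M$ be a map from a closed oriented connected surface. Composing it with a map of degree two doubles the flux and makes the pull-back of $w_2(M)$ vanish. We may therefore assume that this class vanishes and, after a small perturbation, that $\Sigma$ is immersed. Its open normal disc bundle $N$ maps to $M$ by a local diffeomorphism, and we pull $\phi$ back to $N$. Since $N$ retracts to a surface and $w_2(N)=0$, it carries a global tetrad.

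On an open $n$-manifold every global coframe is homotopic, through coframes, to the differential of an immersion into $\mathbb R^n$ [9]. Let $\chi:N\to\mathbb R^4$ be such an immersion for the coframe of our tetrad. Choose a jet outside $Z$. After a linear change of coordinates it extends to fields $\phi_*$ on a small ball, with jets outside $Z$ and with metric close to the Minkowski metric $\eta$. By shrinking $N$ and rescaling $\chi$ we place the image of $\chi$ in this ball. Then $F(\chi^*\phi_*)=\chi^*F(\phi_*)$ is exact.

The homotopy of coframes joins $g$ to $\chi^*\eta$ through Lorentzian metrics, and a straight line joins $\chi^*\eta$ to the metric of $\chi^*\phi_*$. Interpolating the other fields linearly, we obtain a smooth path $\phi_t$ from $\phi$ to $\chi^*\phi_*$. Choose field variations $s_1,\dots,s_p$ whose $r$-jets span all jet directions at each point of $\Sigma$, and consider

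$$
\phi_{t,c}=\phi_t+t(1-t)\textstyle\sum_i c_is_i
$$

for small $c\in\mathbb R^p$. The map $(x,t,c)\mapsto j^r_x\phi_{t,c}$ is a submersion onto the jets over $\Sigma$ for $0<t<1$. The preimage of $Z$ thus has dimension at most $3+p-4$, and its projection to $\mathbb R^p$ has measure zero. For almost every $c$ the whole path avoids $Z$ on $\Sigma$, and by compactness on a neighbourhood of $\Sigma$. Along this path the flux is continuous and lies in $2\pi\mathbb Z$. It vanishes at $t=1$, hence at $t=0$. This proves (A).

So neither non-linear terms nor higher derivatives can bring flux into a theory like (1), as long as the theory is defined for all connections. We now construct a rule with a singular set of codimension three. Let $\Gamma$ be real and metric, and split its torsion into irreducible parts,

$$
T_{\alpha\mu\beta}=\tfrac13\,(g_{\alpha\beta}T_\mu-g_{\alpha\mu}T_\beta)+B_{\alpha\mu\beta}+q_{\alpha\mu\beta}. \tag{2}
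$$

Here $B$ is totally antisymmetric, while $q^\alpha{}_{\mu\alpha}=0$ and $q_{[\alpha\mu\beta]}=0$. The three parts can be prescribed independently. The tensors $q$ at a point form a 16-dimensional space $W$, whose complexification is the Lorentz representation $(\frac32,\frac12)\oplus(\frac12,\frac32)$.

Let $u$ be a future-directed unit timelike vector, and take an oriented tetrad with $e_0=u$. With spatial indices running from 1 to 3 and summed when repeated, put

$$
E_{jk}=q_{j0k},\qquad H_{jk}=\tfrac12\epsilon_{klm}\,q_{jlm}. \tag{3}
$$

The conditions on $q$ say that $E$ and $H$ are traceless and that $q_{0jk}=E_{jk}-E_{kj}$ and $q_{00k}=-\epsilon_{klm}H_{lm}$. Thus $q$ is equivalent to a pair of arbitrary real traceless $3\times3$ matrices. Write $q=q_E+q_H$ accordingly. The components of $q_E$ have an odd number of indices 0, and those of $q_H$ an even number.

The first step is to let $q$ select its own observer. For this we use the theory of minimal vectors [10], applied to Lorentzian tensors in [11]. The sum of squares

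$$
f_q(u)=|q|^2=\textstyle\sum_{a,b,c}(q_{abc})^2
$$

depends only on $q$ and $u$, so it is a function on the hyperbolic space of observers. Let $\beta_n$ be the generator of boosts in the spatial direction $n$, acting on $W$. It is symmetric for the scalar product belonging to $|\cdot|^2$, and it exchanges the odd and even subspaces. For unit $n$ its eigenvalues are $w=2,1,0,-1,-2$, with multiplicities $2,4,4,4,2$. If $q_w$ are the corresponding components of $q$, then along the geodesic leaving $u$ in the direction $n$,

$$
f_q(s)=\sum_w e^{2ws}|q_w|^2,\qquad f_q'(0)=4\langle q_H,\beta_nq_E\rangle,\qquad f_q''(0)=4|\beta_nq|^2 . \tag{4}
$$

Hence $f_q$ is geodesically convex, and $u$ is a critical point precisely when

$$
\langle q_H,\beta_nq_E\rangle=0\quad\text{for all }n. \tag{5}
$$

Call $q$ *stable* if $f_q$ has a non-degenerate critical point. By convexity this point is the unique minimum, and we denote it by $u(q)$. By the implicit function theorem the stable tensors form an open set on which $u(q)$ is smooth.

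For stable $q$, evaluate (3) at $u=u(q)$ and define

$$
h=\tfrac12(E+E^T)+\tfrac i2(E-E^T). \tag{6}
$$

This is a traceless Hermitian endomorphism of $C=\mathbb C\otimes u^\perp$, with the Hermitian metric $-g(\bar z,z')$. The map $E\mapsto h$ is a bijection onto such endomorphisms, with inverse $E=\operatorname{Re}h+\operatorname{Im}h$. Call $q$ *regular* if it is stable and the largest eigenvalue of $h$ is simple. The regular tensors form an open Lorentz-invariant set.

If $q$ is regular throughout $M$, the eigenvectors of this eigenvalue form a smooth Hermitian line bundle $L\subset\mathbb C\otimes TM$. Let $P$ be the orthogonal projection onto $L$. We define the electromagnetic connection on $L$ by

$$
D_\mu=P\,\mathring\nabla_\mu+\tfrac i3\,T_\mu . \tag{7}
$$

A gauge is a local unit section $z$ of $L$, and the potential is given by $D_\mu z=iA_\mu z$. Therefore

$$
T_\mu=3\,(A_\mu-a_\mu),\qquad a_\mu=i\,g(\bar z,\mathring\nabla_\mu z). \tag{8}
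$$

Under $z\to e^{i\lambda}z$ both $A$ and the real one-form $a$ change by $d\lambda$. Unlike (1), the relation (8) holds in every gauge. The form $a$ is a Berry connection [12]. Splitting a potential into such a term and a covariant vector is familiar from the theory of monopoles [13], and inducing connections by projection goes back to [14].

**(B)** *The rule (7) has a singular set of codimension three. On any space-time $(M,g)$, every Hermitian line bundle with unitary connection is isomorphic to $(L,D)$ for some real metric connection $\Gamma$ with everywhere regular $q$. The axial torsion $B$ can be prescribed at will.*

The proof rests on one algebraic fact. For any observer, form $h$ from $E$ by (6). Then

$$
\det h\neq0\quad\Longrightarrow\quad \beta_nq_E\neq0\ \text{ for all }n\neq0. \tag{9}
$$

Indeed, suppose $\beta_nq_E=0$, and rotate the tetrad so that $n=e_3$. Then $q_E$ is fixed by $\exp(i\pi\beta_n)$, which reverses $e_0$ and $e_3$ and fixes $e_1$ and $e_2$. This forces $E_{jk}=0$ for $j,k\in\{1,2\}$. The matrix $h$ then has a vanishing $2\times2$ block, so $\det h=0$.

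It follows that for $\det h\neq0$, equation (5) imposes three independent linear conditions on $H$. Moreover, by (4) every solution is stable with $u(q)=u$, because $\beta_nq_E$ and $\beta_nq_H$ lie in complementary subspaces. The triples $(u,E,H)$ that satisfy (5) and $\det h\ne0$ thus form a manifold of dimension $3+8+5=16$, and they parametrize an open subset of $W$ diffeomorphically.

The singular set consists of three pieces. All are semi-algebraic, hence finite unions of submanifolds.

The first piece consists of the tensors that are not stable. Fix a reference observer $u_0$. If all sublevel sets of $f_q$ are compact, then $f_q$ has a minimum. This minimum is non-degenerate, since otherwise (4) would make $f_q$ constant on a complete geodesic. A tensor that is not stable therefore has an unbounded, closed, convex sublevel set containing $u_0$. Such a set contains a ray from $u_0$, obtained as a limit of segments. For the direction $n$ of this ray, (4) gives $q_2=q_1=0$. These conditions define a 10-dimensional subspace for each $n\in S^2$, so this piece has dimension at most 12.

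The second piece consists of the stable tensors with $h=0$. It is described by $u$ and $H$, and has dimension at most 11.

On the third piece $h$ has the spectrum $(\rho,\rho,-2\rho)$ with $\rho>0$. Such matrices form the 5-dimensional manifold $\mathbb R_+\times\mathbb{CP}^2$, and they are invertible. By the parametrization above, this piece is a submanifold of dimension $3+5+5=13$. This proves the statement about the codimension.

Now let a Hermitian line bundle $L_0$ with unitary connection $D_0$ be given, and choose any future-directed unit timelike field $u$. The bundle $\operatorname{Hom}(L_0,C)$ has real rank six, so a generic section over the 4-manifold $M$ has no zero. Normalizing such a section gives an isometric embedding $\iota:L_0\to C$. Let $P$ be the projection onto its image, fix a constant $v>0$, and define $q$ by

$$
H=0,\qquad h=v\,\big(P-\tfrac13\big). \tag{10}
$$

Then (5) holds and $\det h\neq0$. So $q$ is stable with $u(q)=u$, and it is regular with $L=\iota(L_0)$. The two unitary connections $\iota D_0\iota^{-1}$ and $P\mathring\nabla$ on $L$ differ by a global imaginary one-form, which we call $\frac i3T$. With any $B$, equation (2) now defines the required metric connection. This proves (B), and shows that the bound in (A) is sharp.

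The singular set has a direct meaning. By transversality, a generic field $q$ meets the first two pieces at most in isolated points, and the third along curves. Near such a curve the two upper eigenvectors of $h$ span a smooth bundle of rank two. On it, $h$ is a multiple of the identity plus $x\cdot\sigma$, where $\sigma$ denotes the Pauli matrices and the three functions $x$ are coordinates transverse to the curve. On a small linking sphere $L$ is therefore the Hopf bundle or its dual, as for any level crossing [12]. Each curve carries the flux $\pm2\pi$, which is one Dirac unit of magnetic charge.

We turn to the dynamics. Let $\Gamma_B$ be the metric connection with torsion $B$. Its curvature scalar differs from that of $\Gamma$ by a divergence and by terms quadratic in $T_\mu$ and $q$. Given a spin structure, let $\psi$ be a Dirac spinor with values in $L^{-1}$, and put

$$
\nabla_\mu\psi=\partial_\mu\psi-\tfrac14(\Gamma_B)_{a\mu b}\gamma^b\gamma^a\psi-iA_\mu\psi .
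$$

If $M$ is not spin, one uses a spin$^c$ structure with determinant bundle $L^{-1}$ and replaces $A$ by $A/2$ in this formula. The argument below is unaffected. With $F=dA$ determined by (8), the gravitational constant $k=8\pi G$ and the elementary charge $e$, consider

$$
\mathcal L=\sqrt{-g}\,\Big[-\frac{R(\Gamma_B)}{2k}-\frac{F_{\mu\nu}F^{\mu\nu}}{4e^2}+\frac i2\big(\bar\psi\gamma^\mu\nabla_\mu\psi-\overline{\nabla_\mu\psi}\,\gamma^\mu\psi\big)-m\bar\psi\psi-\frac{U(q)}k\Big], \tag{11}
$$

$$
U(q)=\operatorname{tr}\big(h-v(P-\tfrac13)\big)^2+\operatorname{tr}HH^T. \tag{12}
$$

Here $h$, $H$ and $P$ are the functions of $q$ defined above, so $U$ is a smooth Lorentz-invariant function on the regular tensors. The only independent fields are the tetrad, the real metric connection and $\psi$.

**(C)** *A configuration with regular $q$ solves the field equations of (11) if and only if $q$ has the form (10) and $(g,\Gamma_B,L,D,\psi)$ solves the Einstein–Cartan–Maxwell–Dirac equations. Every solution of those equations, on any line bundle, arises in this way. The configurations giving the same solution are labelled by the pairs $(u,\iota)$. They form a connected family, along which $\mathcal L$ does not change.*

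To prove this, use as variables the tetrad, the tetrad components of $T_\mu$, $B$ and $q$, a local unit eigenvector $z$, and the components of $\psi$ in the gauge $z$. The one-form $a$ does not involve $T_\mu$. Hence (8) is an invertible local substitution of $A_\mu$ for $T_\mu$. It maps compactly supported variations bijectively to compactly supported variations, and so preserves stationary points. In the new variables $z$ drops out, and

$$
\mathcal L=\mathcal L_0(e_a,B,A,\psi)-\sqrt{-g}\,U(q)/k .
$$

The term $\mathcal L_0$ is the Einstein–Cartan–Maxwell–Dirac Lagrangian with purely axial torsion. It is equivalent to the usual one, in which the other parts of the torsion vanish by their algebraic field equations [1]. The equation for $q$ is simply $dU=0$.

We must find all regular critical points of $U$. Rescaling $H$ at fixed $u$ and $E$ preserves (5). For factors near 1 it also preserves regularity and the observer $u(q)$. This variation changes only the second term of (12), so $dU=0$ forces $H=0$. Once $H=0$, equation (5) holds for every $E$, and we may vary $h$ freely at fixed $u$. If $\rho_1$ is the largest eigenvalue of $h$, the first term of (12) equals $\operatorname{tr}h^2-2v\rho_1+\frac23v^2$. Since $\delta\rho_1=\operatorname{tr}(P\,\delta h)$ and $\operatorname{tr}\delta h=0$,

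$$
\delta U=2\operatorname{tr}\big[\big(h-v(P-\tfrac13)\big)\,\delta h\big].
$$

Thus $dU=0$ implies (10). Conversely, $U$ takes its minimum value zero on (10). On these configurations $U$ contributes nothing to the tetrad equation, and the remaining field equations are those of $\mathcal L_0$.

Given a solution of $\mathcal L_0$ on a bundle $L_0$, each pair $(u,\iota)$ determines $q$ and $T_\mu$ as in the proof of (B), and it transports $\psi$ from $L_0^{-1}$ to $L^{-1}$. Every configuration giving this solution is of that form, and all have the same $\mathcal L$. Finally, two fields $u$ are joined by normalized linear interpolation. Over the resulting 5-manifold $M\times[0,1]$, a generic section of the rank-six bundle $\operatorname{Hom}(L_0,C)$ with prescribed nowhere vanishing boundary values has no zero. Any two pairs $(u,\iota)$ are therefore joined by a path. This proves (C).

The fields $u$ and $\iota$ can be deformed locally without affecting $\mathcal L$. They are gauge variables, and introduce neither a preferred frame nor new degrees of freedom. The special change $\iota\to e^{i\lambda}\iota$ leaves $q$ fixed and sends $T_\mu$ to $T_\mu-3\partial_\mu\lambda$. This is the shift of the torsion trace used as a gauge transformation in [5], which here comes from an automorphism of the bundle $L$.

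As an example, take a spherically symmetric metric, a field $u$ orthogonal to the spheres, and $z=(e_\theta+ie_\varphi)/\sqrt2$. The line spanned by $z$ is defined at the poles as well, so (10) gives a smooth, spherically symmetric $q$. One finds $\mathring\nabla z=-i\cos\theta\,d\varphi\,z$ up to terms normal to the spheres, and hence $a=-\cos\theta\,d\varphi$. For $T_\mu=0$ this gives $F=\sin\theta\,d\theta\wedge d\varphi$, with flux $4\pi$. The Reissner–Nordström black hole with two Dirac units of magnetic charge is thus a solution of (11) whose torsion trace vanishes identically.

So far the connection has been metric. A general real linear connection is equivalent to its torsion (2) together with the non-metricity $Q_{\mu\alpha\beta}=\nabla_\mu g_{\alpha\beta}$. Apart from $q$, it has $4+4+40=48$ components, as many as a gauge potential for a 12-dimensional group. For regular $q$ this count can be made covariant.

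The bundle $C$ is the complexification of an oriented Euclidean bundle of rank three, so it has an SU(3) structure. Let $\Pi$ be the orthogonal projection onto $C$, and let $B_\mu$ be the one-form dual to $B$. In a tetrad with $e_0=u(q)$, define connections on $C$ and on $M\times\mathbb C^2$ by

$$
D^{(3)}_\mu=\Pi\,\mathring\nabla_\mu+\Theta_\mu,\qquad (\Theta_\mu)_{jk}=\epsilon_{jkl}Q_{\mu0l}+i\big(Q_{\mu jk}-\tfrac13\delta_{jk}Q_{\mu ll}\big), \tag{13}
$$

$$
D^{(2)}_\mu=\partial_\mu+i\big(Q_{\mu00}\,\sigma_1+Q_{\mu ll}\,\sigma_2+B_\mu\,\sigma_3\big). \tag{14}
$$

Both are independent of the choice of spatial frame.

**(D)** *On a non-compact space-time, every connection on every SU(3)×SU(2)×U(1) bundle is isomorphic to $(D^{(3)},D^{(2)},D)$ for some real linear connection with regular $q$. Let $\mathcal L_0$ be any gauge-invariant Lagrangian for the tetrad, such a gauge field and matter. Then $\mathcal L_0-\sqrt{-g}\,U/k$, regarded as a Lagrangian for the tetrad, the linear connection and matter, has as its field equations those of $\mathcal L_0$ together with (10).*

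For each $\mu$, the matrix $\Theta_\mu$ is an arbitrary traceless anti-Hermitian matrix, in linear bijection with $Q_{\mu0l}$ and the traceless part of $Q_{\mu jk}$. The remaining two components of $Q_\mu$ and the component $B_\mu$ give an arbitrary element of $\mathfrak{su}(2)$ in (14). Hence, at fixed $g$ and $q$, the formulae (7), (13) and (14) map the fields $(T_\mu,B,Q)$ bijectively onto all triples of U(1), SU(3) and SU(2) connections on $L$, $C$ and $M\times\mathbb C^2$.

A connected non-compact 4-manifold has the homotopy type of a complex of dimension at most three [15]. Since SU(2) and SU(3) are 2-connected, all bundles with these groups over $M$ are trivial. By (B), the bundle $L$ can have any isomorphism type. This proves the first assertion. The bijection is again an invertible local substitution, after which $q$ occurs only in $U$. The second assertion then follows as in the proof of (C).

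These results concern the geometric description of known classical theories, and they predict no new effects. Nor does (D) explain the gauge group of the Standard Model. The assignment of three one-forms to the Pauli matrices in (14) is a convention, the axial torsion is no longer available for the Einstein–Cartan coupling, and only bundles of the direct product group are covered.

For electromagnetism, however, the description is now complete. In [3–6] the linear connection supplies a potential on a trivial bundle. In (7) and (11) it supplies the bundle as well, and it can be real and metric. The tensor part of the torsion determines the U(1) bundle, the trace determines the connection on it, and the axial part couples to spin as in Einstein–Cartan theory. The price is a singular set of codimension three, and by (A) every local covariant theory with magnetic flux must pay at least this price.

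&nbsp;
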